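\documentclass[12pt, reqno]{amsart}

\usepackage[margin=1in, a4paper]{geometry}
\usepackage{amssymb, bm, cite}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\sfl}{\mathsf L}
\newcommand{\sfr}{\mathsf R}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\uqlg}{\mathrm U_q(\mathcal L(\mathfrak g))}
\DeclareMathOperator{\CT}{CT}

\title[Quantum loop algebras and $q$-oscillators]
{Quantum loop algebras, highest $\ell$-weight modules and $q$-oscillators: General untwisted case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The positive Borel subalgebra of the quantum loop algebra of an arbitrary simple Lie algebra is considered. For every rational highest $\ell$-weight a quotient of the Verma module is constructed which has a basis of ordered monomials in finitely many root vectors. The action in this basis is proved to come from a homomorphism to a tensor product of $q$-oscillator algebras. The homomorphism depends polynomially on the zeros and poles of the $\ell$-weight, and it extends to the whole quantum loop algebra whenever the $\ell$-weight allows this. The maximal submodule is determined. All positive and negative prefundamental representations, for every node of every untwisted type, are obtained as degenerations, with the smallest possible number of oscillators.
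\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{s:1}

Bazhanov, Lukyanov and Zamolodchikov showed that Baxter's $Q$-operators are traces of the universal $R$-matrix over representations of a Borel subalgebra of a quantum loop algebra \cite{BLZ97, BLZ99}. For $\mathfrak{sl}_2$ these representations come from a homomorphism to the $q$-oscillator algebra, so that the traces are taken over a Fock space. Similar homomorphisms were found for $\mathfrak{sl}_3$ \cite{BHK02} and $\mathfrak{sl}_{l+1}$ \cite{Koj08}, see also \cite{Tsu19}. Nirov and Razumov \cite{NR17} derived the homomorphism for $\mathfrak{sl}_{l+1}$ from Verma modules. They pulled these modules back by Jimbo's homomorphism, shifted them, passed to a limit, and identified a subquotient of the limit with the Fock space of $l$ oscillators.

For a general simple Lie algebra $\mathfrak g$ the $Q$-operators are built from the prefundamental modules $L^\pm_{i, \xi}$ of Hernandez and Jimbo \cite{HJ12, FH15}. Here $i$ is a node of the Dynkin diagram and $\xi \in \bbC^\times$. The module of \cite{NR17} corresponds to an end node in type $A$ \cite{BGKNR17}. The character of $L^\pm_{i, \xi}$ is given by a product formula, conjectured by Mukhin and Young \cite{MY14} and proved in full by Negu\c{t} \cite{Neg25a, Neg25b}, who also described all simple modules as quotients of shuffle algebras. This product is the character of a Fock space. It is therefore natural to ask whether an oscillator realization always exists. Jang, Kwon and Park \cite{JKP21, JKP24} realized $L^\pm_{i, \xi}$ on a unipotent quantum coordinate ring when the node $i$ is cominuscule, and Jang \cite{Jan25} treated two twisted minuscule cases. For the other nodes the module of \cite{JKP24} is reducible, and the problem is left open there. This concerns most nodes outside type $A$, and all nodes of $E_8$, $F_4$ and $G_2$.

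We solve the problem for every $\mathfrak g$ and every node, and more generally for every rational highest $\ell$-weight. Sections \ref{s:2}--\ref{s:4} contain the definitions and the commutation relations we need. As Jimbo's homomorphism is not available outside type $A$, we start from a different family of modules. For any tuples of polynomials $P$ and $R$ of equal degrees we construct a module $W(P, R)$ over the Borel subalgebra with highest $\ell$-weight $P/R$ and with a monomial basis independent of $P$ and $R$ (section \ref{s:5}). We extend the action to the whole quantum loop algebra (section \ref{s:6}) and find the maximal submodule (section \ref{s:7}). The main result is theorem \ref{t:osc} of section \ref{s:8}: every $W(P, R)$ is the Fock module of a homomorphism to a tensor product of $q$-oscillator algebras, and the number of oscillators is optimal. Thus the oscillators are present before any limit is taken. In section \ref{s:9} we send the roots of $R$, or those of $P$, to zero. The limits are already irreducible, and they include all $L^\pm_{i, \xi}$. In the appendix we recover the formulas of \cite{NR17} and work out a non-cominuscule example.

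Several ingredients come from earlier work. Modules attached to a pair of polynomial tuples were studied for shifted Yangians by Hernandez and Zhang \cite{HZ21}, and analytic continuations of Kirillov--Reshetikhin modules appear in \cite{MY14, Zha17}. Multiplication of a Drinfeld current by a polynomial is the idea behind the shift homomorphisms of Finkelberg and Tsymbaliuk \cite{FT19}. That paper also contains realizations by $q$-difference operators, but their coefficients have denominators, which the oscillator algebra does not allow. The calculus of section \ref{s:4} and the space $Z(\Psi)$ of section \ref{s:7} are versions of the shuffle algebra constructions of \cite{Neg25a}. A connection between Poincar\'e--Birkhoff--Witt bases and $q$-oscillator Fock spaces is known in finite type \cite{KOY13, Sai14}. Negu\c{t}'s character formula is used only in section \ref{s:7}; the existence of the oscillator homomorphisms does not depend on it.

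Throughout, $q$ is a nonzero complex number and not a root of unity. For a power $p$ of $q$ we write $[m]_p = (p^m - p^{-m})/(p - p^{-1})$, and $[m]_p!$ is the corresponding factorial. The symbol $\CT_z$ means the constant term in $z$.

\section{\texorpdfstring{Quantum loop algebra $\uqlg$}{Quantum loop algebra}} \label{s:2}

Let $\mathfrak g$ be a complex simple Lie algebra with simple roots $\alpha_1, \ldots, \alpha_l$, set of positive roots $\Delta_+$, highest root $\theta$, root lattice $Q$ and fundamental coweights $\omega_1, \ldots, \omega_l$. Short roots have squared length $2$. We put $\alpha_0 = - \theta$ and
\begin{equation*}
d_i = \frac{(\alpha_i, \alpha_i)}{2}, \quad a_{ij} = \frac{(\alpha_i, \alpha_j)}{d_i}, \quad q_i = q^{d_i}, \quad \kappa_i = q_i - q_i^{-1}, \quad q_{ij} = q^{-(\alpha_i, \alpha_j)}.
\end{equation*}
The algebra $U = \uqlg$ has generators $e_i$, $f_i$, $0 \le i \le l$, and $K_\mu$, $\mu \in Q$. The $K_\mu$ multiply as the elements of the group $Q$, and we abbreviate $K_{\alpha_i}$ to $K_i$. The other relations are
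\begin{equation*}
K_\mu e_i K_\mu^{-1} = q^{(\mu, \alpha_i)} e_i, \qquad K_\mu f_i K_\mu^{-1} = q^{-(\mu, \alpha_i)} f_i, \qquad [e_i, f_j] = \delta_{ij} \kappa_i^{-1} (K_i - K_i^{-1})
\end{equation*}
and the Serre relations
\begin{equation*}
\sum_{r + s = 1 - a_{ij}} (-1)^r e_i^{(s)} e_j e_i^{(r)} = \sum_{r + s = 1 - a_{ij}} (-1)^r f_i^{(s)} f_j f_i^{(r)} = 0, \qquad i \ne j,
\end{equation*}
where $e_i^{(r)} = e_i^r / [r]_{q_i}!$ and $f_i^{(r)} = f_i^r / [r]_{q_i}!$. There is a $Q$-grading by \emph{weight}, in which $e_i$ and $f_i$ have weights $\pm \alpha_i$. There is also a $\bbZ$-grading by \emph{degree}, in which $e_0$ and $f_0$ have degrees $\pm 1$ and the other generators have degree $0$.

The Borel subalgebra $\cB_+ = \mathrm U_q(\mathfrak b_+)$ is generated by all $e_i$ and $K_\mu$, and $\cB_-$ by all $f_i$ and $K_\mu$. Let $\cE$ be the subalgebra generated by $e_0, \ldots, e_l$. Multiplication gives
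\begin{equation}
U \cong \cB_- \otimes \cE, \qquad \cB_+ = \bigoplus_{\mu \in Q} K_\mu \cE. \label{dj}
\end{equation}

We also use the Drinfeld generators $x^\pm_{i, r}$ and $h_{i, s}$, where $1 \le i \le l$, $r, s \in \bbZ$, $s \ne 0$ \cite{Bec94a}. The element $x^\pm_{i, r}$ has weight $\pm \alpha_i$ and degree $r$, and $x^+_{i, 0} = e_i$. Put
\begin{equation*}
x^-_i(z) = \sum_{r \in \bbZ} x^-_{i, r} z^{-r}, \qquad \phi^\pm_i(z) = \sum_{s \ge 0} \phi^\pm_{i, s} z^{\mp s} = K_i^{\pm 1} \exp \Big( \pm (q - q^{-1}) \sum_{s > 0} h_{i, \pm s} z^{\mp s} \Big).
\end{equation*}
The relations needed below are
\begin{gather}
[h_{i, s}, x^-_{j, r}] = - s^{-1} [s (\alpha_i, \alpha_j)]_q \, x^-_{j, r + s}, \label{hx} \\
\kappa_i [x^+_{i, r}, x^-_j(z)] = \delta_{ij} z^r (\phi^+_i(z) - \phi^-_i(z)), \label{xpxm} \\
(z - q_{ij} w) \, x^-_i(z) x^-_j(w) = (q_{ij} z - w) \, x^-_j(w) x^-_i(z), \label{xx} \\
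\phi^\pm_i(z) x^-_j(w) = \frac{q_{ij} z - w}{z - q_{ij} w} \, x^-_j(w) \phi^\pm_i(z), \label{phix}
\end{gather}
where the last fraction is expanded in powers of $z^{\mp 1}$.

Let $U^\pm$ be generated by the $x^\pm_{i, r}$, and $U^0$ by the $K_\mu$ and $h_{i, s}$. The latter is a polynomial algebra in the $h_{i, s}$ over the group algebra of $Q$. For $s > 0$ we have $x^-_{i, s}, h_{i, s} \in \cB_+$ and $h_{i, -s} \in \cB_-$. Multiplication gives the triangular decompositions
\begin{equation}
U \cong U^- \otimes U^0 \otimes U^+, \qquad \cB_+ \cong \cA \otimes \cH \otimes \cX, \label{tri}
\end{equation}
see \cite{Bec94a, Bec94b} and \cite[section 2]{HJ12}. Here $\cA = U^- \cap \cB_+$, the algebra $\cH$ is generated by the $K_\mu$ and the $h_{i, s}$ with $s > 0$, and $\cX$ is generated by the $x^+_{i, r}$ with $r \ge 0$. We denote by $\cA'$ and $(U^-)'$ the sums of the components of nonzero weight of $\cA$ and $U^-$.

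\section{\texorpdfstring{Root vectors and their reordering}{Root vectors and their reordering}} \label{s:3}

Lusztig's automorphisms $T_i$, $0 \le i \le l$, are given by $T_i(K_\mu) = K_{s_i \mu}$ and, for $j \ne i$,
\begin{align*}
T_i(e_i) & = - f_i K_i, & T_i(e_j) & = \sum_{r + s = - a_{ij}} (-q_i)^{-r} e_i^{(s)} e_j e_i^{(r)}, \\
T_i(f_i) & = - K_i^{-1} e_i, & T_i(f_j) & = \sum_{r + s = - a_{ij}} (-q_i)^{r} f_i^{(r)} f_j f_i^{(s)}.
\end{align*}
A diagram automorphism $\tau$ gives an automorphism $T_\tau$ permuting the generators.

Fix a dominant coweight $\lambda = \sum_i n_i \omega_i$. Consider the translation in the extended affine Weyl group whose inverse makes negative exactly the positive affine roots $r \delta - \gamma$ with $\gamma \in \Delta_+$ and $1 \le r \le \langle \gamma, \lambda \rangle$. Choose a reduced expression $s_{i_1} \cdots s_{i_M} \tau$ for it. Its length is
\begin{equation}
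M = \sum_{\gamma \in \Delta_+} \langle \gamma, \lambda \rangle. \label{M}
\end{equation}
Put $T_\lambda = T_{i_1} \cdots T_{i_M} T_\tau$, and introduce the root vectors and the ordered monomials
\begin{equation*}
Y_k = T_{i_1} \cdots T_{i_{k - 1}} (K_{i_k}^{-1} e_{i_k}), \qquad Y^{\bm m} = Y_1^{m_1} \cdots Y_M^{m_M}, \qquad \bm m \in \bbZ_{\ge 0}^M.
\end{equation*}
There is exactly one $Y_k$ of weight $- \gamma$ and degree $r$ for each of the above roots $r \delta - \gamma$.

We use the following standard facts, see \cite[chapter 40]{Lus93}, \cite{Bec94a, Bec94b, Dam98} and \cite[section 2]{HJ12}.\footnote{They are usually stated for the vectors $T_{i_1} \cdots T_{i_{k - 1}} (e_{i_k})$. Passing to the $Y_k$ multiplies a monomial of weight $- \beta$ by $K_\beta$ and by a nonzero scalar.}
\begin{itemize}
\item[(a)] If $s_{j_1} \cdots s_{j_n}$ is reduced, then $T_{j_1} \cdots T_{j_{n - 1}} (e_{j_n}) \in \cE$ and $T_{j_1}^{-1} \cdots T_{j_{n - 1}}^{-1} (f_{j_n}) \in \cB_-$.
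\item[(b)] For each $k$ the monomials $Y_1^{m_1} \cdots Y_k^{m_k}$ form a basis of a subalgebra $\cA^{(k)}$, and so do the monomials in the opposite order. The algebra $\cA_\lambda = \cA^{(M)}$ does not depend on the reduced expression.
\item[(c)] The algebra $\cA$ is the union of the $\cA_\lambda$ over all dominant $\lambda$.
\item[(d)] One has $T_\lambda(x^-_{i, r}) = \pm x^-_{i, r + n_i}$, with a sign independent of $r$.
\end{itemize}
In particular, the elements of $\cA$ of weight $- \beta$ lie in $K_\beta \cE$, and only positive degrees occur in $\cA'$. The weight spaces of $\cA_\lambda$ are finite dimensional, and its character is
\begin{equation}
\prod_{\gamma \in \Delta_+} (1 - \mathrm e^{- \gamma})^{- \langle \gamma, \lambda \rangle}. \label{char}
\end{equation}

Let $\sigma_\lambda$ be the automorphism $x^-_{i, r} \mapsto x^-_{i, r + n_i}$ of $U^-$. By (d) it agrees with $T_\lambda$ up to a sign on each weight space. The length (\ref{M}) is additive in $\lambda$, so reduced expressions can be concatenated. Therefore (b) and (c) show that, for any dominant $\nu$, multiplication gives isomorphisms
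\begin{equation}
\cA_{\lambda + \nu} \cong \cA_\lambda \otimes \sigma_\lambda(\cA_\nu) \cong \sigma_\nu(\cA_\lambda) \otimes \cA_\nu, \qquad \cA \cong \cA_\lambda \otimes \sigma_\lambda(\cA). \label{fact}
\end{equation}
We also have
\begin{equation}
\cA_\lambda = \{ y \in \cA \mid \sigma_\lambda^{-1}(y) \in \cB_- \}. \label{window}
\end{equation}
Indeed, $T_\lambda^{-1}(Y_k) = - T_\tau^{-1} T_{i_M}^{-1} \cdots T_{i_{k + 1}}^{-1} (f_{i_k})$ lies in $\cB_-$ by (a), which gives one inclusion. For the other, take a basis $y_j = K_{\beta_j} E_j$ of $\cA$ consisting of weight vectors, with $y_0 = 1$. The elements $E_j \in \cE$ are linearly independent. Write $y = \sum_j a_j \sigma_\lambda(y_j)$ with $a_j \in \cA_\lambda$. Then $\sigma_\lambda^{-1}(y) = \sum_j \sigma_\lambda^{-1}(a_j) K_{\beta_j} E_j$, and by (\ref{dj}) this lies in $\cB_-$ only if $a_j = 0$ for all $j \ne 0$.

We now derive a rule for moving an arbitrary element of $U$ through a power of a root vector. Fix $k$, put $y = Y_k$ and $p = q_{i_k}$, and let $\sfl$ and $\sfr$ be the operators of left and right multiplication by $y$. Say that $x \in U$ has \emph{type} $(c, n)$, where $c \in \bbZ$ and $n \ge 0$, if
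\begin{equation}
\prod_{s = 0}^n (\sfr - p^{c + 2 s} \sfl) \, x = 0. \label{type}
\end{equation}

If $x$ and $x'$ have types $(c, n)$ and $(c', n')$, then $x x'$ has type $(c + c', n + n')$. To see this, consider the linear map $u_0^{r_0} u_1^{r_1} u_2^{r_2} \mapsto y^{r_0} x y^{r_1} x' y^{r_2}$ on $\bbC[u_0, u_1, u_2]$. It vanishes on the ideal generated by
\begin{equation*}
\prod_{s = 0}^n (u_1 - p^{c + 2 s} u_0), \qquad \prod_{s = 0}^{n'} (u_2 - p^{c' + 2 s} u_1).
\end{equation*}
The quotient by this ideal is free over $\bbC[u_0]$, so it embeds in its localization at $u_0$. There $u_1 / u_0$ and $u_2 / u_1$ act as commuting diagonalizable operators with eigenvalues $p^{c + 2 s}$ and $p^{c' + 2 s}$. Hence the ideal contains $\prod_{s = 0}^{n + n'} (u_2 - p^{c + c' + 2 s} u_0)$, as required.

Define the \emph{parity} grading of $U$ by $Q / 2 Q$, assigning to $e_j$, $f_j$ and $K_\mu$ the classes of $0$, $\alpha_j$ and $\mu$. The defining relations are homogeneous, and the $T_i$ permute the homogeneous components. We claim that every element homogeneous in parity has a type. Applying $(T_{i_1} \cdots T_{i_{k - 1}})^{-1}$, we may assume that $y = K_i^{-1} e_i$, where $i = i_k$. Then, for $j \ne i$, the generators have the following types:
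\begin{equation*}
\begin{array}{c|ccccc}
x & K_\mu & e_i & e_j & f_i & f_j \\ \hline
(c, n) & ((\mu, \alpha_i) / d_i, \, 0) & (2, 0) & (2 a_{ij}, - a_{ij}) & (-4, 2) & (- a_{ij}, 0)
\end{array}
\end{equation*}
The entry for $e_j$ is the Serre relation, after all factors $K_i^{-1}$ are moved to the left. The entry for $f_i$ follows from $(\sfr - p^{-2} \sfl) f_i = p^{-2} \kappa_i^{-1} (K_i^{-2} - 1)$. The other entries are immediate. By the product rule, a monomial in the generators of parity $\mu$ has a type with $c \equiv (\mu, \alpha_i) / d_i$ modulo $2$. Finitely many such monomials satisfy a common relation (\ref{type}), and the claim follows.

For commuting variables $X$ and $Z$, Newton's interpolation formula at the points $p^{2 s} Z$ reads
\begin{equation*}
X^m = \sum_{j = 0}^m p^{j (m - j)} \frac{[m]_p \cdots [m - j + 1]_p}{[j]_p!} \, Z^{m - j} \prod_{s = 0}^{j - 1} (X - p^{2 s} Z).
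\end{equation*}
Take $X = \sfr$ and $Z = p^c \sfl$. For $x$ of type $(c, n)$ and all $m \ge 0$ we obtain
\begin{equation}
x \, y^m = \sum_{j = 0}^n p^{(c + j)(m - j)} \frac{[m]_p \cdots [m - j + 1]_p}{[j]_p!} \, y^{m - j} x_j, \qquad x_j = \prod_{s = 0}^{j - 1} (\sfr - p^{c + 2 s} \sfl) \, x, \label{newton}
\end{equation}
where the terms with $j > m$ are zero. The elements $x_j$ do not depend on $m$, and they lie in the subalgebra generated by $x$ and $y$. Relation (\ref{type}) keeps its form when $\sfl$ and $\sfr$ are exchanged and $c$ is replaced by $- c - 2 n$. Hence there is a mirror formula for $y^m x$, with the powers of $y$ on the right.

\section{Polynomial shifts and derivations} \label{s:4}

In this section and the next two, scalars are extended to an arbitrary commutative $\bbC$-algebra $\Lambda$, without change of notation. This will control the dependence on parameters.

For a sequence $\bm j = (j_1, \ldots, j_n)$ of nodes define a linear map $X_{\bm j}$ from Laurent polynomials in $z_1, \ldots, z_n$ to $U^-$ by
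\begin{equation*}
X_{\bm j}(z_1^{r_1} \cdots z_n^{r_n}) = x^-_{j_1, r_1} \cdots x^-_{j_n, r_n}.
\end{equation*}
For an $l$-tuple $F = (F_i(z))$ of Laurent polynomials put
\begin{equation}
\iota_F (X_{\bm j}(g)) = X_{\bm j} \Big( g \prod_{a = 1}^n F_{j_a}(z_a) \Big). \label{iota}
\end{equation}
Let us check that this is well defined. The matrix $([s (\alpha_i, \alpha_j)]_q)$ is invertible because $q$ is not a root of unity. By (\ref{hx}), some linear combination $\widetilde h_{i, s}$ of $h_{1, s}, \ldots, h_{l, s}$ therefore satisfies
\begin{equation*}
[\widetilde h_{i, s}, X_{\bm j}(g)] = X_{\bm j} \Big( g \sum_{a \colon j_a = i} z_a^s \Big).
\end{equation*}
Power sums generate the ring of symmetric Laurent polynomials. So on each weight space the operator (\ref{iota}) is a polynomial in the operators $\operatorname{ad} \widetilde h_{i, s}$, and it is well defined.

Clearly $\iota_F$ is an algebra endomorphism of $U^-$ commuting with all $\operatorname{ad} h_{i, s}$, and $\iota_F \iota_G = \iota_{F G}$. Writing $z^\lambda$ for the tuple $(z^{n_i})$, we have $\iota_{z^\lambda} = \sigma_\lambda$. If the $F_i$ are polynomials in $z$, only power sums with $s > 0$ are needed, and if they are polynomials in $z^{-1}$, only those with $s < 0$. Consequently,
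\begin{equation}
\iota_F(\cA) \subset \cA \ \text{ if all } F_i \in \Lambda[z], \qquad \iota_F(U^- \cap \cB_-) \subset \cB_- \ \text{ if all } F_i \in \Lambda[z^{-1}]. \label{stab}
\end{equation}

Next we commute $x^+_{i, r}$ with $y \in U^-$. Relations (\ref{xpxm}) and (\ref{phix}) give
\begin{equation}
\kappa_i [x^+_{i, r}, y] = \sum_{s \ge 0} \partial^+_{i, r - s}(y) \, \phi^+_{i, s} - \sum_{s \ge 0} \partial^-_{i, r + s}(y) \, \phi^-_{i, s}, \label{comm}
\end{equation}
where
\begin{equation}
\partial^\pm_{i, r} (X_{\bm j}(g)) = \sum_{a \colon j_a = i} X_{\bm j \setminus a} \bigg( \CT_{z_a} \Big( z_a^r \, g \prod_{c > a} \frac{q_{i j_c} z_a - z_c}{z_a - q_{i j_c} z_c} \Big) \bigg). \label{der}
\end{equation}
Here $\bm j \setminus a$ is $\bm j$ without its $a$-th entry, and the product is expanded in powers of $z_a^{\mp 1}$. The operators $\partial^\pm_{i, r}$ are well defined by (\ref{comm}) and (\ref{tri}), since the $\phi^\pm_{i, s}$ are linearly independent. They have weight $\alpha_i$ and degree $r$. For fixed $y$, the element $\partial^+_{i, r}(y)$ vanishes for $r \ll 0$, and $\partial^-_{i, r}(y)$ vanishes for $r \gg 0$. Thus, for a series $G = \sum_r G_r z^r$ in $\Lambda((z^{\mp 1}))$, we can put $\partial^\pm_i[G] = \sum_r G_r \partial^\pm_{i, r}$. Formula (\ref{der}) shows that
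\begin{equation}
\partial^\pm_i[G] \circ \iota_F = \iota_F \circ \partial^\pm_i[G F_i], \qquad \partial^\pm_i[G] (x^-_{i, s}) = \CT_z (z^s G). \label{inter}
\end{equation}

Finally, for $y \in \cA$ we have
\begin{equation}
\partial^+_{i, r}(y) \in \cA \ \text{ for all } r, \qquad \partial^-_{i, r}(y) = 0 \ \text{ for } r \ge 0. \label{derA}
\end{equation}
Indeed, for $r \ge 0$ the left hand side of (\ref{comm}) lies in $\cB_+$. The $\phi^-_{i, s}$ with $s > 0$ are linearly independent modulo $\cH$. So (\ref{tri}) gives all of (\ref{derA}), except that for $\partial^-_{i, 0}(y)$ it gives only membership in $\cA$. Let $y$ have weight $- \beta$, and take $r = 0$ in (\ref{comm}). We have $\phi^+_{i, s} \in K_i \cE$, because $\phi^+_{i, s} = \kappa_i [e_i, x^-_{i, s}]$ for $s > 0$. Hence the left hand side and the first sum lie in $K_\beta \cE$. The remaining term $\partial^-_{i, 0}(y) K_i^{-1}$ lies in $K_{\beta - 2 \alpha_i} \cE$, and it vanishes by (\ref{dj}).

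\section{Verma modules and their quotients with a monomial basis} \label{s:5}

Let $\Psi = (\Psi_i(z))$ be an $l$-tuple of invertible power series in $z^{-1}$. The Verma $\cB_+$-module $\widetilde V(\Psi)$ of highest $\ell$-weight $\Psi$ is generated by a vector $v$ subject to
\begin{equation*}
\phi^+_i(z) \, v = \Psi_i(z) \, v, \qquad x^+_{i, r} \, v = 0, \quad r \ge 0.
\end{equation*}
By (\ref{tri}) the map $y \mapsto y v$ identifies $\cA$ with $\widetilde V(\Psi)$. Equations (\ref{comm}) and (\ref{derA}) give
\begin{equation}
x^+_{i, r} \, y \, v = \kappa_i^{-1} \, \partial^+_i[z^r \Psi_i](y) \, v, \qquad y \in \cA, \quad r \ge 0. \label{act}
\end{equation}

By a \emph{pair of degree $\lambda$} we mean tuples $P = (P_i(z))$ and $R = (R_i(z))$ of polynomials with $\deg P_i = \deg R_i = n_i$, such that $R_i$ is monic and the leading coefficient $t_i$ of $P_i$ is invertible. Common roots and zero roots are allowed. We take for $\Psi_i$ the expansion of $P_i / R_i$ at infinity. Over $\bbC$ every rational $\ell$-weight has this form. Introduce the left ideal
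\begin{equation*}
J_R = \cA \, \iota_R(\cA') \subset \cA.
\end{equation*}

We first show that $J_R v$ is a submodule. The space $\iota_R(\cA') v$ is stable under $\cH$, since $\operatorname{ad} h_{i, s}$, $s > 0$, preserves $\cA'$ and commutes with $\iota_R$. For a weight vector $y \in \cA'$ and $r \ge 0$, equations (\ref{act}) and (\ref{inter}) give
\begin{equation*}
x^+_{i, r} \, \iota_R(y) \, v = \kappa_i^{-1} \, \iota_R \big( \partial^+_i[z^r P_i](y) \big) \, v.
\end{equation*}
If the weight of $y$ is not $- \alpha_i$, then $\partial^+_i[z^r P_i](y) \in \cA'$ by (\ref{derA}). Otherwise $y$ is a combination of the $x^-_{i, s}$ with $s > 0$, and the result is zero because $\CT_z(z^{r + s} P_i) = 0$. So $\iota_R(\cA') v$ is stable under $\cX$ too. By (\ref{tri}), the submodule it generates is $J_R v$.

Now we find a complement to $J_R$. Since the $R_i$ are monic, for homogeneous $y$ the element $\iota_R(y)$ equals $\sigma_\lambda(y)$ plus terms of lower degree. Hence the map
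\begin{equation*}
\cA_\lambda \otimes \cA \to \cA, \qquad a \otimes y \mapsto a \, \iota_R(y),
\end{equation*}
respects the increasing filtrations by degree, and its associated graded map is the last isomorphism in (\ref{fact}). Degrees are bounded below, so the map is bijective. It follows that $J_R = \cA_\lambda \, \iota_R(\cA) \, \iota_R(\cA') = \cA_\lambda \, \iota_R(\cA')$ and
\begin{equation}
\cA = \cA_\lambda \oplus J_R. \label{split}
\end{equation}
We have proved the following.

\begin{theorem} \label{t:basis}
For any pair $(P, R)$ of degree $\lambda$, the quotient $W(P, R) = \widetilde V(P / R) / J_R v$ is a $\cB_+$-module of highest $\ell$-weight $P / R$. The vectors $v_{\bm m} = Y^{\bm m} v$, $\bm m \in \bbZ_{\ge 0}^M$, form its basis over $\Lambda$.
\end{theorem}

\section{Extension to the whole quantum loop algebra} \label{s:6}

Assume that all $R_i(0)$ are invertible, and put $\widehat J_R = U^- \iota_R((U^-)')$. We claim that the inclusion $\cA \subset U^-$ induces an isomorphism
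\begin{equation}
\cA / J_R \cong U^- / \widehat J_R. \label{ext}
\end{equation}

Let $\nu = \omega_1 + \cdots + \omega_l$ and $\sigma = \sigma_\nu$. The map $\sigma$ preserves $\cA$ and $J_R$, and the main step is to show that it is bijective on $\cA / J_R$. We have $\sigma_{\lambda + \nu}^{-1} \, \iota_R = \iota_{R / z^\lambda} \, \sigma^{-1}$, and the $R_i / z^{n_i}$ are polynomials in $z^{-1}$. Therefore (\ref{window}) and (\ref{stab}) give $\iota_R(\cA_\nu) \subset \cA_{\lambda + \nu}$. Consider the map
\begin{equation*}
\cA_\lambda \otimes \cA_\nu \to \cA_{\lambda + \nu}, \qquad a \otimes y \mapsto \sigma(a) \, \iota_R(y).
\end{equation*}
For homogeneous $y$ of weight $- \sum_i \beta_i \alpha_i$, the element $\iota_R(y)$ equals $\prod_i R_i(0)^{\beta_i} \, y$ plus terms of higher degree. The weight spaces have finite rank, so (\ref{fact}) shows that the map is bijective. Thus
\begin{equation*}
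\cA_\lambda \subset \cA_{\lambda + \nu} \subset \sigma(\cA_\lambda) + J_R.
\end{equation*}
By (\ref{split}), $\sigma$ is surjective on each weight space of $\cA / J_R$. These spaces are free of finite rank, so $\sigma$ is bijective on them.

Now take $y \in U^-$. For large $n$ we have $\sigma^n(y) \in \cA$, and so $\sigma^n(y) \in \sigma^n(y') + J_R$ for some $y' \in \cA$. Then $y - y' \in \widehat J_R$, which proves surjectivity in (\ref{ext}). If $y \in \cA \cap \widehat J_R$, then $\sigma^n(y) \in J_R$ for large $n$, and so $y \in J_R$. This proves injectivity.

A rational highest $\ell$-weight of a $U$-module must satisfy $\Psi_i(\infty) \Psi_i(0) = 1$, because $\phi^+_{i, 0} \phi^-_{i, 0} = 1$. Accordingly, suppose that for all $i$
\begin{equation}
R_i(0) \text{ is invertible}, \qquad t_i \, P_i(0) = R_i(0). \label{bal}
\end{equation}
Let $U^- v$ be the Verma $U$-module in which all $x^+_{i, r}$ kill $v$, and $\phi^\pm_i(z)$ act on $v$ by the expansions of $P_i / R_i$ in $z^{\mp 1}$. For $y \in (U^-)'$ and any $r \in \bbZ$, equations (\ref{comm}) and (\ref{inter}) give
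\begin{equation*}
x^+_{i, r} \, \iota_R(y) \, v = \kappa_i^{-1} \, \iota_R \big( \partial^+_i[z^r P_i](y) - \partial^-_i[z^r P_i](y) \big) \, v.
\end{equation*}
If $y$ has weight $- \alpha_i$, the two terms cancel by (\ref{inter}). Hence $\iota_R((U^-)') v$ is stable under $U^+$. It is also stable under $U^0$, so $\widehat J_R v$ is a $U$-submodule. By (\ref{ext}), the natural $\cB_+$-linear map from $W(P, R)$ to $U^- v / \widehat J_R v$ is bijective. This gives the next result.

\begin{theorem} \label{t:ext}
Under condition {\upshape (\ref{bal})} the action of $\cB_+$ on $W(P, R)$ extends to $U$, and makes it a $U$-module of highest $\ell$-weight $P / R$.
\end{theorem}

\section{The maximal submodule} \label{s:7}

In this section $\Lambda = \bbC$. The Verma module $\widetilde V(\Psi)$ has a unique simple quotient $L(\Psi)$. The $L(\Psi)$ with rational $\Psi$ are exactly the simple objects of the category $\cO$ of $\cB_+$-modules \cite{HJ12}. We use the following theorem of Negu\c{t} \cite{Neg25a, Neg25b}: \emph{if each $\Psi_i$ is a polynomial in $z^{-1}$ of degree $n_i$ with nonzero constant term, then the character of $L(\Psi)$, normalized by its highest weight, is} (\ref{char}).

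For a tuple $F$ of series in $\bbC((z^{-1}))$ let $Z(F)$ be the span of the weight vectors $y \in \cA'$ such that
\begin{equation}
\partial^+_{j_1}[z^{r_1} F_{j_1}] \cdots \partial^+_{j_n}[z^{r_n} F_{j_n}] (y) = 0 \label{Z}
\end{equation}
whenever all $r_a \ge 0$ and the weight of $y$ is $- \alpha_{j_1} - \cdots - \alpha_{j_n}$. The left hand side is a scalar. By (\ref{tri}) and (\ref{act}), the maximal proper submodule of $\widetilde V(\Psi)$ is $Z(\Psi) v$. Since $\iota_P$ fixes scalars, (\ref{inter}) gives
\begin{equation}
Z(P / R) = \{ y \in \cA \mid \iota_P(y) \in Z(1 / R) \}. \label{ZZ}
\end{equation}
We are going to prove that
\begin{equation}
Z(1 / R) = J_R. \label{ZJ}
\end{equation}

By theorem \ref{t:basis}, $J_R \subset Z(P / R)$ for every pair $(P, R)$ of degree $\lambda$. Equations (\ref{Z}) with $F = P / R$ are polynomial in the coefficients of $P$. So they remain true on $J_R$ when all $P_i = 1$, and $J_R \subset Z(1 / R)$. In view of (\ref{split}), it remains to show that $\cA_\lambda \cap Z(1 / R) = 0$.

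First let $R = z^\lambda$, and take $P_i = (z - 1)^{n_i}$. By (\ref{ZZ}), $\iota_P$ embeds $\cA / Z(P / z^\lambda)$ into $\cA / Z(1 / z^\lambda)$, preserving weights. The former space has character (\ref{char}) by Negu\c{t}'s theorem. The latter is a quotient of $\cA_\lambda$, which has the same character. Hence $\cA_\lambda \cap Z(1 / z^\lambda) = 0$.

For general $R$, suppose that $y \in \cA_\lambda \cap Z(1 / R)$ is a nonzero weight vector. Let $y_d \in \cA_\lambda$ be its nonzero component of highest degree $d$. For $r_a \ge 0$ consider the scalar
\begin{equation*}
\partial^+_{j_1, \, r_1 - n_{j_1}} \cdots \partial^+_{j_n, \, r_n - n_{j_n}} (y_d).
\end{equation*}
It vanishes by degree unless $d + \sum_a (r_a - n_{j_a}) = 0$. In that case it equals the left hand side of (\ref{Z}) for $F = 1 / R$, because $1 / R_i$ is $z^{- n_i}$ plus lower powers of $z$, and all other contributions have negative degree. So it vanishes in both cases. Thus $y_d \in Z(1 / z^\lambda)$, which contradicts the previous paragraph. This proves (\ref{ZJ}).

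The endomorphism $\iota_P$ preserves $J_R$, so it induces a linear operator $\bar \iota_P$ on $W(P, R) \cong \cA / J_R$. By (\ref{ZZ}) and (\ref{ZJ}), the kernel of $\bar \iota_P$ is the maximal proper submodule. We now describe two situations where it is zero.

Suppose that $R = z^\lambda$ and all $P_i(0) \ne 0$. Then $\cA / J_R$ is graded by degree. On each weight space $\bar \iota_P$ is a nonzero scalar plus an operator raising the degree, so it is invertible.

Suppose instead that all $R_i(0) \ne 0$. Let $\Sigma$ be the set of numbers $q^s \eta$, where $s \in \bbZ$ and $\eta$ is a root of some $R_i$, and assume that no $P_i$ has a root in $\Sigma$. For a sequence $\bm j$ consider the ideal of Laurent polynomials generated by
\begin{equation*}
g_a = R_{j_a}(z_a) \prod_{c > a} (z_a - q_{j_a j_c} z_c), \qquad a = 1, \ldots, n.
\end{equation*}
In $X_{\bm j}(g_a g)$ relation (\ref{xx}) lets us move the $a$-th current to the right end, together with the factor $R_{j_a}(z_a)$. So $X_{\bm j}$ maps the ideal into $\widehat J_R$. All coordinates of a common zero of the $g_a$ lie in $\Sigma$, by descending induction on $a$. By the Nullstellensatz, $\prod_a P_{j_a}(z_a)$ is invertible modulo the ideal. Therefore $\iota_P$ is surjective on $U^- / \widehat J_R$. By (\ref{ext}), $\bar \iota_P$ is surjective, and hence bijective, on each weight space. We summarize.

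\begin{theorem} \label{t:irr}
The maximal proper $\cB_+$-submodule of $W(P, R)$ is the kernel of $\bar \iota_P$. In particular, $W(P, R) \cong L(P / R)$ if and only if $\bar \iota_P$ is injective. This is so in each of the following cases:
\begin{itemize}
\item[(i)] $R = z^\lambda$ and all $P_i(0) \ne 0$;
\item[(ii)] all $R_i(0) \ne 0$, and no root of any $P_j$ is a root of some $R_i$ times an integer power of $q$.
\end{itemize}
\end{theorem}

\section{\texorpdfstring{Realization by $q$-oscillators}{Realization by q-oscillators}} \label{s:8}

The algebra $\Osc_p$ has generators $b$, $b^\dagger$, $p^{\pm N}$ and relations
\begin{equation*}
p^N p^{-N} = p^{-N} p^N = 1, \quad p^N b^\dagger = p \, b^\dagger p^N, \quad p^N b = p^{-1} b \, p^N, \quad b^\dagger b = [N]_p, \quad b \, b^\dagger = [N + 1]_p.
\end{equation*}
Its Fock module is the polynomial ring $\bbC[y]$, with
\begin{equation*}
b^\dagger y^m = y^{m + 1}, \qquad b \, y^m = [m]_p \, y^{m - 1}, \qquad p^N y^m = p^m y^m.
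\end{equation*}
If $p$ is not a root of unity, this module is faithful. Indeed, $\Osc_p$ is spanned by the elements $(b^\dagger)^j p^{s N}$ and $b^j p^{s N}$, and the functions $m \mapsto p^{s m}$, $s \in \bbZ$, are linearly independent on every half-line. Put
\begin{equation*}
\Osc_\lambda = \Osc_{q_{i_1}} \otimes \cdots \otimes \Osc_{q_{i_M}},
\end{equation*}
and mark the generators of the $k$-th factor by the index $k$. We identify the Fock module of $\Osc_\lambda$ with $\cA_\lambda$ by letting the $k$-th factor act on the power of $Y_k$ in $Y^{\bm m}$. This module is again faithful.

In this notation the coefficient of $x_j$ in (\ref{newton}) is the result of applying the operator $p^{(c + j) N} b^j / [j]_p!$ to $y^m$. Let $\cC$ be one of the algebras $\cB_+$, $U$. It is graded by parity and contains all $Y_k$. Split $x \in \cC$ into parity components and apply (\ref{newton}) to $Y_1, \ldots, Y_M$ in turn. We obtain a finite sum
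\begin{equation}
x \, Y^{\bm m} = \sum_j D_j(Y^{\bm m}) \, x_j, \qquad D_j \in \Osc_\lambda, \quad x_j \in \cC, \label{left}
\end{equation}
in which $D_j$ and $x_j$ do not depend on $\bm m$.

Next we show that right multiplication by any $a \in \cA^{(k)}$ on $\cA^{(k)}$ is given by an element of the first $k$ factors of $\Osc_\lambda$. We use induction on $k$, the case $k = 0$ being trivial. The algebra $\cA^{(k)}$ is graded by parity, so the mirror form of (\ref{newton}) gives a finite sum
\begin{equation*}
Y_k^m a = \sum_j a_j D_j'(Y_k^m), \qquad a_j \in \cA^{(k)}, \quad D'_j \in \Osc_{q_{i_k}}.
\end{equation*}
Write $a_j = \sum_s a_{j s} Y_k^s$ with $a_{j s} \in \cA^{(k - 1)}$. Then for $u \in \cA^{(k - 1)}$
\begin{equation*}
u \, Y_k^m \, a = \sum_{j, s} (u \, a_{j s}) \, \big( (b^\dagger)^s D_j' \big) (Y_k^m),
\end{equation*}
and the induction hypothesis applies to the maps $u \mapsto u a_{j s}$. In particular, right multiplication by $a \in \cA_\lambda$ on $\cA_\lambda$ is given by an element $r(a) \in \Osc_\lambda$. We extend the map $r$ linearly over $\Lambda$.

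Now let $(P, R)$ be a pair of degree $\lambda$ over $\Lambda$. Take $\cC = \cB_+$, or $\cC = U$ if (\ref{bal}) holds, and apply (\ref{left}) to $v \in W(P, R)$. By theorem \ref{t:basis}, $x_j v = a_j v$ for unique elements $a_j \in \cA_\lambda \otimes \Lambda$. Hence $x \, v_{\bm m} = \sum_j D_j(Y^{\bm m}) \, a_j \, v$. In other words, $x$ acts as the element
\begin{equation}
\rho_{P, R}(x) = \sum_j r(a_j) \, D_j \in \Osc_\lambda \otimes \Lambda. \label{rho}
\end{equation}
Since the Fock module is faithful, this element depends only on $x$, and $\rho_{P, R}$ is an algebra homomorphism. The construction commutes with specialization of $\Lambda$. So we may treat the coefficients of $P$ and $R$ as indeterminates, with the $t_i$ inverted.

It remains to see that fewer oscillators would not suffice. Let $\Lambda = \bbC$, and suppose that $W(P, R)$ is a subquotient of the Fock module of some homomorphism from $\cB_+$ to a tensor product of $M'$ oscillator algebras. Lift $v$ to a Fock vector $v'$. The $\binom{n + M}{M}$ vectors $Y^{\bm m} v'$ with $\sum_k m_k \le n$ are linearly independent. Each $Y_k$ raises the total occupation number by a bounded amount, so these vectors lie in a space of dimension $O(n^{M'})$. Therefore $M' \ge M$. We arrive at the main result.

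\begin{theorem} \label{t:osc}
Let $\mathfrak g$ be any complex simple Lie algebra, $\lambda$ any dominant coweight, and $(P, R)$ any pair of degree $\lambda$ over $\bbC$.
\begin{itemize}
\item[(i)] There is a homomorphism $\rho_{P, R} \colon \mathrm U_q(\mathfrak b_+) \to \Osc_\lambda$, given by {\upshape (\ref{rho})}, whose Fock module is $W(P, R)$ with the basis $v_{\bm m}$.
\item[(ii)] For fixed $x$, the element $\rho_{P, R}(x)$ is a polynomial, with values in $\Osc_\lambda$, in the coefficients of $P$ and $R$ and in the $t_i^{-1}$.
\item[(iii)] If {\upshape (\ref{bal})} holds, then $\rho_{P, R}$ extends to a homomorphism $\uqlg \to \Osc_\lambda$.
\item[(iv)] The number $M = \sum_{\gamma \in \Delta_+} \langle \gamma, \lambda \rangle$ is the least number of oscillators for which $W(P, R)$ occurs as a subquotient of a Fock module.
\end{itemize}
\end{theorem}

Thus every simple module in the category $\cO$ is a quotient of a Fock module, by the submodule described in theorem \ref{t:irr}.

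\section{Degenerations to the prefundamental modules} \label{s:9}

We now carry out the analogue of the limiting procedure of \cite{NR17}. For nonzero complex numbers $\xi_{i k}$, $\eta_{i k}$ put
\begin{equation*}
P_i(z) = \prod_{k = 1}^{n_i} (z - \xi_{i k}), \qquad R_i(z) = \prod_{k = 1}^{n_i} (z - \eta_{i k}),
\end{equation*}
and choose $t_i$ with $t_i^2 = \prod_k \eta_{i k} / \xi_{i k}$. The pair $(t P, R)$ satisfies (\ref{bal}), so $W(t P, R)$ is a Fock module over the whole algebra $U$. These modules take the place of the evaluation Verma modules. For example, let $\lambda = \omega_i$, $\eta_{i 1} = q_i^{2 n} \xi_{i 1}$ with $n \ge 0$, $t_i = q_i^n$, and $t_j = 1$ for $j \ne i$. Then the simple quotient is a Kirillov--Reshetikhin module.

For $\mu = \sum_i \mu_i \alpha_i \in Q$ write $t^\mu = \prod_i t_i^{\mu_i}$. The action of $\cA$, which contains $K_{\alpha_0}^{-1} e_0$, does not depend on the first member of the pair. Together with (\ref{act}) this gives
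\begin{equation*}
\rho_{t P, R}(K_\mu) = t^\mu \rho_{P, R}(K_\mu), \qquad \rho_{t P, R}(e_i) = t^{\alpha_i} \rho_{P, R}(e_i), \quad 0 \le i \le l.
\end{equation*}
Restrict $W(t P, R)$ to $\cB_+$ and shift it, that is, multiply the action of $K_\mu$ by $t^{- \mu}$ and leave the $e_i$ unchanged. Then pass to the basis $t^\mu v_{\bm m}$, where $\mu$ is the weight of $Y^{\bm m}$. In this basis the shifted action is exactly $\rho_{P, R}$. By theorem \ref{t:osc} it is polynomial in the $\xi_{i k}$ and $\eta_{i k}$. So any of these parameters can be sent to zero, and the limit is taken inside $\Osc_\lambda$.

The prefundamental module $L^\pm_{i, \xi}$ is $L(\Psi)$ with $\Psi_i = (1 - \xi / z)^{\pm 1}$ and $\Psi_j = 1$ for $j \ne i$. The two cases of theorem \ref{t:irr} now give the following.

\begin{theorem} \label{t:deg}
As all $\eta_{i k} \to 0$, the shifted module $W(t P, R)$ tends to the simple module $L(P / z^\lambda)$. As all $\xi_{i k} \to 0$, it tends to the simple module $L(z^\lambda / R)$. In particular, for every $\mathfrak g$, every node $i$ and every $\xi \in \bbC^\times$, both $L^+_{i, \xi}$ and $L^-_{i, \xi}$ are Fock modules of homomorphisms
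\begin{equation*}
\mathrm U_q(\mathfrak b_+) \to \Osc_{\omega_i},
\end{equation*}
and the number $\sum_{\gamma \in \Delta_+} \langle \gamma, \omega_i \rangle$ of oscillators is minimal.
\end{theorem}

The underlying space of these two modules is $\cA_{\omega_i}$. The formula for $T_\lambda^{-1}(Y_k)$ in section \ref{s:3} identifies it with the unipotent quantum coordinate ring used in \cite{JKP24}, up to the convention for the braid group action. So theorem \ref{t:deg} also removes the cominuscule assumption from the realization given there.

\section{Conclusions} \label{s:10}

The derivation of $q$-oscillator representations by degeneration has been extended from an end node in type $A$ to all nodes of all untwisted types. Moreover, every rational highest $\ell$-weight has been shown to be carried by a Fock module with a known maximal submodule. The homomorphisms are given by a finite recursion, namely (\ref{newton}), (\ref{split}) and (\ref{rho}); we do not have a closed formula valid for all nodes. By \cite{FH15}, the $Q$-operators attached to the prefundamental modules can now be written as Fock space traces for any $\mathfrak g$. Twisted quantum loop algebras have not been considered here, and it would be natural to try the same method on them.

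\appendix

\section*{Appendix. Two examples}

\stepcounter{section}

The examples are not used in the proofs above. We take $\lambda = \omega_j$, $P_j = z - \xi$, $R_j = z$, and $P_i = R_i = 1$ for $i \ne j$, so that $W(P, R) = L^+_{j, \xi}$. Since $Y_1 = K_{\alpha_0}^{-1} e_0$, the generator $e_0$ acts as $K_{\alpha_0} b_1^\dagger$. By (\ref{act}), $\kappa_j e_j$ acts as
\begin{equation}
\partial^+_{j, 0} - \xi \, \partial^+_{j, -1}. \label{ej}
\end{equation}
The ideal $J_R$ is graded by degree, and a monomial $Y^{\bm m}$ of weight $- \beta$ has degree at most $\langle \beta, \omega_j \rangle$. So the first term of (\ref{ej}) kills every $v_{\bm m}$ for which this bound is attained. For a cominuscule node it vanishes identically.

In both examples $\cA_\lambda$ is generated by elements of degree $1$. Then (\ref{der}) shows that $\partial = \partial^+_{j, -1}$ satisfies $\partial(y y') = y \, \partial(y') + \partial(y) K_j y' K_j^{-1}$ on $\cA_\lambda$. It kills all root vectors except $Y_M$, which is proportional to $x^-_{j, 1}$. Below the $Y_k$ with $k > 1$ are rescaled by nonzero constants, and $\zeta$ denotes a fixed nonzero multiple of $\xi$.

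First let $\mathfrak g = \mathfrak{sl}_{l + 1}$ and $j = l$. The reduced word is $s_0 s_1 \cdots s_{l - 1}$. We have $Y_k Y_i = q^{-1} Y_i Y_k$ for $i < k$, and $[e_i, Y_k] = \delta_{i k} Y_{k + 1} K_i$ for $1 \le i < l$. In the basis $w_{\bm m} = \prod_k ((-1)^{k - 1} q^{m_k + 1})^{m_k} \, v_{\bm m}$ this gives
\begin{align*}
e_0 \, w_{\bm m} & = q^{m_2 + \cdots + m_l} \, w_{\bm m + \epsilon_1}, \\
e_i \, w_{\bm m} & = - q^{m_i - m_{i + 1} - 1} [m_i]_q \, w_{\bm m - \epsilon_i + \epsilon_{i + 1}}, \qquad 1 \le i < l, \\
e_l \, w_{\bm m} & = \zeta \, q^{m_l} [m_l]_q \, w_{\bm m - \epsilon_l},
\end{align*}
where the $\epsilon_k$ are the unit vectors. For $\zeta = - (q - q^{-1})^{-1}$ this is the module $W'$ of \cite{NR17}.

Now let $\mathfrak g = \mathfrak{sp}_4$, with $\alpha_1$ short and $\theta = 2 \alpha_1 + \alpha_2$. The node $j = 1$ is not cominuscule. The reduced word is $s_0 s_1 s_2 s_1$. The root vectors have weights $- \theta$, $- \alpha_1 - \alpha_2$, $- \theta$, $- \alpha_1$ and degrees $1$, $1$, $2$, $1$, so only $Y_1$ fails to attain the bound on the degree. The relations needed are
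\begin{gather*}
Y_{k + 1} Y_k = q^{-2} Y_k Y_{k + 1}, \qquad [Y_4, Y_2] = Y_3, \qquad [e_1, Y_1] = Y_2 K_1, \\
[e_2, Y_1] = [e_2, Y_4] = 0, \qquad [e_2, Y_2] = Y_4 K_2, \qquad [e_2, Y_3] = (1 - q^2) Y_4^2 K_2.
\end{gather*}
They lead to the homomorphism $\rho$ from $\cB_+$ to $\Osc_{q^2} \otimes \Osc_q \otimes \Osc_{q^2} \otimes \Osc_q$ given by
\begin{align*}
\rho(K_1) & = q^{- 2 (N_1 + N_3 + N_4)}, \qquad \rho(K_2) = q^{2 (N_4 - N_2)}, \\
\rho(e_0) & = q^{4 N_1 + 2 N_2 + 4 N_3 + 2 N_4} \, b_1^\dagger, \\
\rho(e_1) & = q^{- 2 (N_1 + N_3 + N_4)} \, b_1 b_2^\dagger + \zeta \, q^{- N_4} \, b_4, \\
\rho(e_2) & = \Big( q^{- N_2 - 2 N_3} \, b_2 b_4^\dagger + [2]_q^{-1} q^{- 2 N_2 - 2} \, b_2^2 \, b_3^\dagger + (1 - q^2) \, q^{- 2 N_3} \, b_3 (b_4^\dagger)^2 \Big) q^{2 N_4}.
\end{align*}
The first summand of $\rho(e_1)$ comes from the first term of (\ref{ej}), which is absent in the cominuscule case.

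\end{document}
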